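\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Double-cone solutions and generic regularity\\ for the double obstacle problem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the double obstacle problem near a point where the obstacles touch nondegenerately. The obstacles need not be symmetric, and the sizes of their Laplacians are unrelated. In $\R^3$ we determine all double-cone solutions with regular free boundaries, and all stable blow-ups other than the obstacles: their coincidence sets are opposite nappes of two confocal elliptic cones.

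We deduce a generic regularity theorem for $C^{2,\alpha}$ obstacles in $\R^3$. In any family of solutions with strictly increasing boundary values, all but finitely many either coincide with an obstacle near the touching point, or have a unique blow-up there and a free boundary which is $C^1$-asymptotic to two confocal cones.

If the Hessian of the difference of the obstacles has at most two distinct eigenvalues, we classify all blow-ups and prove generic regularity in every dimension $n\geq3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\psi^1\leq\psi^2$ be functions on the closed unit ball of $\R^n$, $n\geq3$. A function $u$ between $\psi^1$ and $\psi^2$ solves the double obstacle problem if no other such function with the same boundary values has smaller Dirichlet energy. Where $\psi^1<\psi^2$, only one obstacle is active at a time, and Caffarelli's theory \cite{Caf77,Caf98} describes the free boundaries $\varGamma_i=\partial\{u\neq\psi^i\}\cap B_1$. We are concerned with a point where the obstacles meet, and assume that
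\begin{equation}\label{obstacles}
\begin{gathered}
\psi^i\in C^{2,\alpha}(\overline{B_1}),\qquad \Delta\psi^1<0<\Delta\psi^2,\qquad \psi^1<\psi^2\ \text{ in }\overline{B_1}\setminus\{0\},\\
\psi^1(0)=\psi^2(0),\qquad A:=D^2(\psi^2-\psi^1)(0)>0.
\end{gathered}
\end{equation}
Then $u\in W^{2,p}_{loc}$ for all $p<\infty$, and
\begin{equation}\label{equation}
\Delta u=\Delta\psi^1\chi_{\{u=\psi^1\}}+\Delta\psi^2\chi_{\{u=\psi^2\}}\quad\text{a.e.}
\end{equation}
After subtracting an affine function, $\psi^i=p^i+O(|x|^{2+\alpha})$ with quadratic forms $p^i$. The blow-ups of $u$ are the limit points of $u_r(x)=u(rx)/r^2$ as $r\to0$.

In the plane, and for polynomial obstacles, this situation was analysed by Aleksanyan \cite{Al}. Besides the polynomial and halfspace blow-ups of the classical problem she found \emph{double-cone solutions}, whose two coincidence sets are cones with the same vertex. She classified them, proved their uniqueness as blow-up limits, and described the nearby free boundary. She also constructed an axially symmetric double-cone solution in $\R^3$ for the obstacles $\pm|x|^2$, and left open the analysis of blow-ups and of the free boundary in dimension three. The planar proof uses that a homogeneous harmonic function of degree two in a sector is a polynomial, and this fails for $n\geq3$. A different configuration, with obstacles that agree on a thick set, is treated by Lee, Park and Shahgholian \cite{LPS}.

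\subsection{Summary of the results}

Section 2 contains the reduction to homogeneous solutions. In Section 3 we write down \emph{confocal solutions}, whose coincidence sets are opposite nappes of confocal elliptic cones. Our results say when there is nothing else. All of them hold for arbitrary values of $\Delta p^1<0<\Delta p^2$.

\textbf{\textit{Blow-ups in $\R^n$.}} If $A$ has at most two distinct eigenvalues, then every blow-up is a polynomial, a halfspace solution or a confocal solution (Theorem \ref{thmRn}). This covers all axially symmetric obstacles. For general $A$ the same conclusion holds for each blow-up that has a convex coincidence set or $n-2$ orthogonal hyperplanes of symmetry.

\textbf{\textit{Blow-ups in $\R^3$.}} For arbitrary obstacles, every double-cone solution with regular free boundaries is confocal (Theorem \ref{thmdouble}). So is every stable homogeneous solution other than the obstacles, with no assumption on its free boundary (Theorem \ref{thmstable}).

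\textbf{\textit{Generic regularity.}} Our main result is Theorem \ref{thmgeneric}. Take any obstacles \eqref{obstacles} in $\R^3$ and any family of solutions $u^t$ whose boundary values increase strictly with $t$. For all but finitely many $t$, either $u^t$ equals an obstacle near the origin, or it has a unique blow-up, which is confocal, and the rescaled free boundaries converge in $C^1$ to the two elliptic cones. The second alternative can occur on whole intervals of parameters (Example \ref{persistent}), so these conical singularities survive perturbations of the boundary values. For the obstacles $\pm|x|^2$, in contrast, the origin is a free boundary point for at most one $t$.

We do not obtain a complete list of blow-ups in $\R^3$ when $A$ has three distinct eigenvalues. A solution missing from our list would be unstable, would have no plane of symmetry and no convex coincidence set, and would not be a regular double cone. Theorem \ref{thmgeneric} does not depend on whether such solutions exist.

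Several ideas come from earlier work. The formula for confocal solutions is modelled on the classical potential of an ellipsoid; for relatives on the sphere, and for Arnold's version for hyperbolic surfaces, see \cite{IT}. Comparison with a suitably chosen quadric underlies the converses of Newton's theorem in \cite{DF,EFW} and the recent characterisation of confocal ellipsoids in \cite{JKL}, where an identity similar to \eqref{E1N} also appears. In our setting the comparison takes place on the sphere, where the energy is indefinite, and we need second moments to control its $n+1$ bad directions. The proof of Theorem \ref{thmdouble} adapts the Hopf differential argument for free boundary surfaces \cite{Ni}. Monotone families were used for generic regularity in the classical obstacle problem in \cite{FRS}, and the principle that ordered families rarely approach unstable states is familiar from monotone dynamical systems \cite{Hi}.

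\section{Weiss' energy functional and homogeneous solutions}

We use the following facts about nonnegative solutions of $\Delta v=f\chi_{\{v>0\}}$, where $f\geq c>0$ is H\"older continuous; see \cite{Caf77,Caf98,Bl,KN}.
\begin{enumerate}[(F1)]
\item The function $v$ is locally $C^{1,1}$, and its free boundary has measure zero. If $v(x)>0$, then $\sup_{B_\rho(x)}v\geq c\rho^2/(2n)$.
\item Let $f$ be constant, and let $\{v=0\}$ be one side of a $C^1$ hypersurface near $x_0$. Then this hypersurface is analytic, and $v$ is smooth up to it. If solutions $v_k$ converge uniformly to $v$ and $f_k\to f$ in $C^{0,\alpha}$, then near $x_0$ their free boundaries are eventually $C^1$ graphs, and converge in $C^1$.
\end{enumerate}

It is convenient to subtract $p^1$. Put
\[
Q=p^2-p^1=\tfrac12\,x\cdot Ax,\qquad a=-\Delta p^1>0,\qquad b=\Delta p^2>0 .
\]
Let $\HH$ be the set of \emph{homogeneous solutions}, that is, of $C^{1,1}$ functions $w$ on $\R^n$, homogeneous of degree two, such that
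\begin{equation}\label{hom}
0\leq w\leq Q,\qquad \Delta w=a-\mu_1+\mu_2,\qquad \mu_1=a\chi_{\C_1},\quad \mu_2=b\chi_{\C_2},
\end{equation}
where $\C_1=\{w=0\}$ and $\C_2=\{w=Q\}$. We write $\Omega=\Omega(w)=\{0<w<Q\}$, and $S$ for the unit sphere. By $W^{2,p}$ estimates and (F1), $\HH$ is compact in $C^1(S)$. A \emph{halfspace solution} has the form $w=\frac a2(x\cdot e)_+^2$ or $w=Q-\frac b2(x\cdot e)_+^2$ with $|e|=1$. We call $w\in\HH$ \emph{nontrivial} if it is neither a polynomial nor a halfspace solution.

\begin{lemma}\label{weiss}
For every solution $u$, the functions $u_0-p^1$, where $u_0$ is a blow-up of $u$, form a nonempty compact connected subset of $\HH$.
\end{lemma}

\begin{proof}
The functions $u_r$ are bounded in $W^{2,p}_{loc}$ and depend continuously on $r$. Their limits are harmonic where they lie strictly between $p^1$ and $p^2$. So only the homogeneity needs a proof. Following Weiss \cite{We}, let $W(r)=\int_{B_1}|\nabla u_r|^2-2\int_Su_r^2$. Then
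\[
W'(r)=2r\int_S(\partial_ru_r)^2-2\int_{B_1}\partial_ru_r\,\Delta u_r .
\]
By \eqref{equation} the last integrand lives on the coincidence sets, where $\partial_ru_r=\partial_r\psi^i_r=O(r^{\alpha-1})$. As $W$ is bounded, $\int_0^{1/2}r\int_S(\partial_ru_r)^2\,dr<\infty$. Hence $u_{\rho r}-u_r\to0$ in $L^2(S)$ for every fixed $\rho>0$.
\end{proof}

Let $\av{\cdot}$ denote the average over $S$. For $k=1,2$ set
\[
E_k(f,g)=\av{k(k+n-2)fg-\nabla_Sf\cdot\nabla_Sg},\qquad E_k(f)=E_k(f,f).
\]
If $f\in W^{2,2}_{loc}$ is homogeneous of degree $k$, then $E_k(f,g)=\av{g\Delta f}$. Expansion in spherical harmonics gives
\begin{align}
\av f=0\ &\Longrightarrow\ E_1(f)\leq0,\ \text{with equality only for linear $f$;}\label{P1}\\
\av f=0,\ \av{fx}=0\ &\Longrightarrow\ E_2(f)\leq0,\ \text{with equality only for harmonic quadratic $f$.}\label{P2}
\end{align}
Applying \eqref{P1} to a combination $g-cf$ of mean zero, we get
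\begin{equation}\label{lorentz}
E_1(f)>0,\ E_1(f,g)=0\ \Longrightarrow\ E_1(g)\leq0,\ \text{with equality only for linear $g$.}
\end{equation}

A Lipschitz function on $S$ which vanishes outside $\Omega$ belongs to $H^1_0(\Omega\cap S)$. If a Lipschitz function $f$ on $S$ has a $k$-homogeneous extension which is harmonic in $\Omega$, then $E_k(f,\cdot)$ vanishes on $H^1_0(\Omega\cap S)$. We use these two remarks throughout.

\begin{definition}
A solution $w\in\HH$ is \emph{stable} if $E_2\leq0$ on $H^1_0(\Omega\cap S)$, that is, if $\Omega$ is empty or the first Dirichlet eigenvalue of $\Omega\cap S$ is at least $2n$.
\end{definition}

Let $w\neq0,Q$ be a polynomial or a halfspace solution. Since $A>0$, the set $\Omega\cap S$ is then the sphere, a hemisphere, or two opposite hemispheres, minus a set of zero capacity. The last case occurs only for polynomials. Each component has first eigenvalue at most $n-1$, so $w$ is unstable.

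The following topological remark will be needed twice.

\begin{lemma}\label{lift}
Let $X$ be a simply connected manifold, $\theta:X\to[0,1]$ a continuous function, and $U$ a component of $\{0<\theta<1\}$. There is a continuous function $\theta_U$ on $X$ which equals $\theta$ in $U$ and takes only the values $0$ and $1$ outside $U$.
\end{lemma}

\begin{proof}
The map equal to $e^{2\pi i\theta}$ in $U$ and to $1$ elsewhere is continuous. Write it as $e^{2\pi i\tilde\theta}$ with $\tilde\theta$ continuous and $\tilde\theta=\theta$ in $U$, and truncate $\tilde\theta$ at $0$ and $1$.
\end{proof}

\section{Characterisation of blow-ups in $\R^n$}

\subsection{Examples}

Fix $c>0$, $d_1,\dots,d_{n-1}>0$ and $0<\tau_1,\tau_2<\min_i\sqrt{d_i}$. For $x=(x',x_n)$ and $-\tau_1\leq\tau\leq\tau_2$ put
\[
D(\tau)=\prod_{i<n}(d_i-\tau^2)^{1/2},\qquad h(\tau,x')=\tau\Big(\sum_{i<n}\frac{x_i^2}{d_i-\tau^2}\Big)^{1/2}.
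\]
The sets $\K_1=\{x_n\leq h(-\tau_1,x')\}$ and $\K_2=\{x_n\geq h(\tau_2,x')\}$ are opposite nappes of two confocal cones. Between them, the equation $x_n=h(\tau,x')$ defines a smooth function $\tau(x)$. Let
\[
F_i(\tau)=\int_{-\tau_1}^\tau\frac{c\,ds}{(d_i-s^2)D(s)}\quad(i<n),\qquad
F_n(\tau)=\frac{c}{\tau_1D(\tau_1)}+\frac c{\tau D(\tau)}-\sum_{i<n}F_i(\tau).
\]
Then $F_n(-\tau_1)=0$ and $F_n'=-c/(\tau^2D)$. Define $Q=\sum_{i\leq n}F_i(\tau_2)x_i^2$ and
\begin{equation}\label{confocal}
w=0\ \text{ in }\K_1,\qquad w=Q\ \text{ in }\K_2,\qquad w=\sum_{i\leq n}F_i(\tau(x))\,x_i^2\ \text{ in between.}
\end{equation}

\begin{lemma}\label{construction}
The function \eqref{confocal} is $C^{1,1}$, and
\[
\Delta w=a-a\chi_{\K_1}+b\chi_{\K_2},\qquad a=\frac{2c}{\tau_1D(\tau_1)},\quad b=\frac{2c}{\tau_2D(\tau_2)}.
\]
We have $w\geq0$ in $\{x_n\leq0\}$ and $w\leq Q$ in $\{x_n\geq0\}$. If $F_n(\tau_2)>0$, then $w$ is a homogeneous solution with $\C_i=\K_i$.
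\end{lemma}

\begin{proof}
Between the cones $x_n/\tau(x)$ is smooth, and hence so is $w$. We compute where $x_n\neq0$. Let $q_\tau=\sum_{i<n}x_i^2/(d_i-\tau^2)-x_n^2/\tau^2$. Then $q_{\tau(x)}(x)=0$ and $\sum F_i'(\tau)x_i^2=cq_\tau/D$. Therefore $\partial_iw=2F_i(\tau(x))x_i$, and the three pieces match to first order. Since $\partial_\tau q_\tau=\frac\tau2|\nabla q_\tau|^2$, we have $\nabla q_\tau\cdot\nabla\tau=-2/\tau$, and
\[
\Delta w=2\sum_{i\leq n}F_i-\frac{2c}{\tau D}=a .
\]
Also $\Delta Q=a+b$. For $x$ between the cones,
\[
w(x)=\int_{-\tau_1}^{\tau(x)}\frac{c\,q_s(x)}{D(s)}\,ds\ \text{ if }x_n<0,\qquad
(Q-w)(x)=\int_{\tau(x)}^{\tau_2}\frac{c\,q_s(x)}{D(s)}\,ds\ \text{ if }x_n>0 .
\]
Both are positive, because $q_s$ increases with $s^2$. Finally, $F_i$ is increasing for $i<n$, while $F_n<0$ on $(-\tau_1,0)$ and $F_n>F_n(\tau_2)$ on $(0,\tau_2)$. So $F_n(\tau_2)>0$ gives $0<w<Q$ everywhere between the cones.
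\end{proof}

\begin{definition}
A solution $w\in\HH$ is \emph{confocal} if it has the form \eqref{confocal} in some orthonormal coordinates. The line $\R e_n$ is its \emph{axis}.
\end{definition}

\begin{lemma}\label{axis}
If a confocal solution is stable, then the largest eigenvalue of $A$ is simple and its eigenspace is the axis.
\end{lemma}

\begin{proof}
Suppose that $F_n(\tau_2)\leq F_i(\tau_2)$ for some $i<n$. The function $f=x_i\partial_nw-x_n\partial_iw$ is harmonic in $\Omega$, where it equals $2x_ix_n(F_n-F_i)$. In $\{x_i>0\}$ it is positive in $\Omega\cap\{x_n<0\}$ and nonpositive outside $\Omega$. So $\varphi=f^+\chi_{\{x_i>0\}}$ is a nonzero element of $H^1_0(\Omega\cap S)$ with $E_2(\varphi)=E_2(f,\varphi)=0$. By stability it is a first eigenfunction of the connected set $\Omega\cap S$. But it vanishes on half of this set.
\end{proof}

\subsection{The moments of a solution}

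Let $w\in\HH$. On $S$ the function $\Delta w$ is orthogonal to harmonic quadratic forms. Hence $\mu_1$ and $\mu_2$ have the same trace-free second moments. We define
\begin{equation}\label{N}
N=\av{\mu_1\left(x\otimes x-\tfrac1nI\right)}=\av{\mu_2\left(x\otimes x-\tfrac1nI\right)},\qquad z=\av{wx}.
\end{equation}
Replacing $w$ by $Q(x)-w(-x)$ exchanges $(a,\C_1)$ with $(b,-\C_2)$ and keeps $N$ and $z$. We refer to this as \emph{exchanging the obstacles}.

Let $\gamma$ be the standard Gaussian density. Integration by parts against $\gamma$ gives $\av{\partial_eF}=(n-1+k)\av{(e\cdot x)F}$ for $F$ homogeneous of degree $k\geq1$. In the same way, for a cone $K$,
\begin{equation}\label{gauss}
\av{\chi_K\big(n(e\cdot x)(\xi\cdot x)-e\cdot\xi\big)}=\int_{\R^n}(\xi\cdot x)\,\gamma\;\partial_e\chi_K ,
\end{equation}
where the derivative is a distribution.

\begin{lemma}\label{moments}
For all $e,\xi\in\R^n$,
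\begin{equation}\label{E1N}
E_1(\partial_ew,\partial_\xi w)=n\,Ne\cdot A\xi .
\end{equation}
The matrices $A$ and $N$ commute, and the form $AN$ is nonpositive on $z^\perp$. The solution $w$ is nontrivial if and only if $N\neq0$.
\end{lemma}

\begin{proof}
We may replace $\partial_\xi w$ by a smooth $1$-homogeneous function $g$ which equals $0$ near $\C_1\cap S$ and $A\xi\cdot x$ near $\C_2\cap S$. Approximating $w$ by smooth functions, we find
\[
E_1(\partial_ew,g)=\av{\Delta w\,\big(n(e\cdot x)g-\partial_eg\big)}=\av{\mu_2\big(n(e\cdot x)(A\xi\cdot x)-e\cdot A\xi\big)} .
\]
This is \eqref{E1N}. Its left side is symmetric, so $AN=NA$. Since $\av{\partial_ew}=(n+1)z\cdot e$, \eqref{P1} gives $AN\leq0$ on $z^\perp$.

Clearly $N=0$ for polynomial and halfspace solutions. Conversely, let $N=0$. By \eqref{P1}, $\partial_ew$ is linear for all $e$ in a hyperplane $\nu^\perp$. Thus $w$ is a quadratic form plus $c(x\cdot\nu)_+^2$. If $c\neq0$, then $\Delta w$ takes two of the values $0$, $a$, $a+b$ on the two halfspaces. The value $0$ means $w=0$ there, and $a+b$ means $w=Q$. These cannot both occur, so $w$ is a halfspace solution.
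\end{proof}

For nontrivial $w$, both coincidence sets have positive measure, and so by (F1) they have interior points.

\begin{lemma}\label{structure}
Let $w$ be nontrivial. In any orthonormal basis $e_1,\dots,e_n$ of common eigenvectors of $A$ and $N$, suitably ordered, the eigenvalues of $N$ satisfy
\[
N_1,\dots,N_{n-1}<0<N_n,\qquad\text{and}\qquad z_n\neq0 .
\]
Moreover $E_1$ is negative definite on $H^1_0(\Omega\cap S)$, and $\Omega$ is connected.
\end{lemma}

\begin{proof}
Since $N\neq0$ has trace zero, we may assume $N_n>0$. Then $E_1(\partial_nw)>0$, and $z_n\neq0$. The functions $\partial_iw$ with $i<n$, and all elements of $H^1_0(\Omega\cap S)$, are $E_1$-orthogonal to $\partial_nw$. They vanish on $\C_1$, so they are linear only if they are zero. Also $\partial_iw\not\equiv0$ on $\C_2$. Now \eqref{lorentz} gives $N_i<0$ and the negativity of $E_1$.

Let $U$ be a component of $\Omega\cap S$. Apply Lemma \ref{lift} to $\theta=w/Q$ on $S$, and put $w_U=Q\theta_U$. Near a point of $\partial U$ we have either $w_U=w\chi_U$ or $Q-w_U=(Q-w)\chi_U$. So $w_U\in\HH$, and $\Omega(w_U)\cap S=U$. The first eigenvalue of $U$ exceeds $n-1$. Hence $w_U$ is nontrivial, and has a directional derivative $f$ with $E_1(f)>0$. A second component $U'$ would give a second such function $f'$. The function $\theta_{U'}$ is constant on $\overline U$, so $f'$ equals a linear function $\ell$ there. As $f$ is harmonic outside $\overline U$, we get $E_1(f,f')=E_1(f,f'-\ell)=0$, contrary to \eqref{lorentz}.
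\end{proof}

From now on, for nontrivial $w$, we use such a basis, oriented so that $z_i\geq0$ for all $i$. The eigenvalues of $A$ are $A_i$, and $\sigma_i$ is the reflection in $\{x_i=0\}$. Note that $N_n=\sum_{i<n}|N_i|$, so $N_n>|N_i|$ for $i<n$.

If $w,w'\in\HH$ and $v=w-w'$, then $\Delta v=\mu_2+\mu_1'\geq0$ in $\{v>0\}$, and similarly in $\{v<0\}$. Thus
\begin{equation}\label{sign}
v\,\Delta v\geq0\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{reflection}
Let $w$ be nontrivial.
\begin{enumerate}[(i)]
\item Let $e$ be an eigenvector of $A$ with $z\cdot e\geq0$, and let $\sigma$ be the reflection in $e^\perp$. Then $w\geq w\circ\sigma$ in $\{x\cdot e>0\}$. Moreover $w=w\circ\sigma$ if and only if $z\cdot e=0$.
\item We have $\partial_iw\geq0$ in $\{x_i\geq0\}$ and $\partial_i(Q-w)\leq0$ in $\{x_i\leq0\}$. If $z_i=0$, then both $w$ and $Q-w$ are nondecreasing functions of $|x_i|$.
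\item Let $y\neq0$ be a boundary point of the interior of $\C_2$. If $\mu_2=\mu_2\circ\sigma_i$ a.e.\ near $y$, then $z_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $w\circ\sigma\in\HH$. Let $v=w-w\circ\sigma$, and let $f_\pm$ be the odd extensions of $v^\pm$ from $\{x\cdot e>0\}$. By \eqref{sign}, $E_2(f_\pm)=\av{|f_\pm\Delta v|}$, and $E_2(f_+,f_-)=0$. Suppose that both $f_\pm$ are nonzero. Then \eqref{P2} applies to $f_+-cf_-$ for some $c>0$, and gives $\Delta v=0$ a.e. So $\mu_1=\mu_1\circ\sigma$, and the harmonic function $v$ vanishes in the interior of $\C_1$. Thus $v=0$, a contradiction. Therefore $v$ has one sign in the halfspace, and (i) follows from $\av{v\,(x\cdot e)}=2z\cdot e$.

(ii) By (i), $\partial_iw\geq0$ on $\{x_i=0\}$. Hence $(\partial_iw)^-\chi_{\{x_i>0\}}$ and $(\partial_i(Q-w))^+\chi_{\{x_i<0\}}$ are Lipschitz and vanish outside $\Omega$. The form $E_1$ vanishes on each of them, so they are zero by Lemma \ref{structure}. The last assertion follows by symmetry.

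(iii) Arbitrarily close to $y$ there are open sets contained in $\C_2\cap\sigma_i\C_2$. Hence $v=w-w\circ\sigma_i$ is harmonic near $y$ and vanishes near $y$. In particular it vanishes on an open subset of $\Omega$. If $x\in\Omega$ and $v(x)=0$, then $\sigma_ix\in\Omega$, so $v$ is harmonic near $x$. Since $\Omega$ is connected, unique continuation gives $v=0$ in $\Omega$, and so $\sigma_i\Omega=\Omega$. Now $v/Q$ is continuous and integer-valued on $S$, hence zero.
\end{proof}

\subsection{Double-cone solutions}

Suppose that $w$ and $w'$ are $C^{1,1}$ and homogeneous of degree two. Let $\Delta w=a-\mu_1+\mu_2$ and $w\mu_1=(Q-w)\mu_2=0$, and let the same hold with primes. Put $V=w-w'-\frac{a-a'}{2n}|x|^2$. Expanding $\av{V\Delta V}$ gives
\begin{equation}\label{comparison}
\begin{aligned}
E_2(V)={}&\av{w'\mu_1+w\mu_1'+(Q'-w')\mu_2+(Q-w)\mu_2'}\\
&+\av{(Q-Q')(\mu_2-\mu_2')}-\frac{a-a'}{2n}\av{(\mu_2-\mu_2')-(\mu_1-\mu_1')} .
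\end{aligned}
\end{equation}
We shall choose $w'$ with the same second moments as $w$, rather than with the same obstacles.

\begin{proposition}\label{separated}
Let $w$ be nontrivial. If $\C_1$ and $\C_2$ lie in opposite closed halfspaces bounded by $\{x_n=0\}$, then $w$ is confocal with axis $\R e_n$. This is the case if $z$ is parallel to $e_n$.
\end{proposition}

\begin{proof}
Let $z$ be parallel to $e_n$. By Lemma \ref{reflection}(ii), $x\in\C_k$ implies $x_ne_n\in\C_k$. The two cones have interior points and meet only at the origin, so they lie on opposite sides of $\{x_n=0\}$.

For the first assertion, reverse $e_n$ if necessary, so that $\C_2\subset\{x_n\geq0\}$.

\textit{Step 1: there is a function $w'$ of the form \eqref{confocal}, with its own $Q',a',b'$, such that}
\begin{equation}\label{match}
\av{\mu_k'\,x\otimes x}=\av{\mu_k\,x\otimes x},\qquad k=1,2,
\end{equation}
where $\mu_1'=a'\chi_{\K_1}$ and $\mu_2'=b'\chi_{\K_2}$. We do not require $Q'\geq0$.

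Minimise $\av{q^+}$ over the forms $q=\sum q_ix_i^2$ with $\av{q\mu_2}=1$. The minimum is attained, because a nonzero form with $\av{q\mu_2}=0$ has $\av{q^+}>0$. At the minimum,
\[
\av{\chi_{\{q>0\}}x_i^2}=\kappa\av{\mu_2x_i^2}\quad\text{for all }i,\qquad\kappa=\av{q^+}>0 .
\]
By \eqref{gauss}, $\kappa nN_i=\int x_i\gamma\,\partial_i\chi_{\{q>0\}}$. This is nonnegative if $q_i\geq0$ and nonpositive if $q_i\leq0$. Lemma \ref{structure} therefore gives $q_i<0<q_n$ for $i<n$. Take $\tau_2=1$ and $d_i=1+q_n/|q_i|$, so that $\K_2=\{q\geq0,\ x_n\geq0\}$. Choose $c$ so that $b'=2/\kappa$. Then \eqref{match} holds for $k=2$.

For every $\tau_1$, the argument for \eqref{N} shows that the trace-free second moments of $\mu_1'$ equal $N$. It remains to match the mass $\av{\mu_1'}$. It is continuous in $\tau_1$ and tends to infinity as $\tau_1\to0$. Let $d_j=\min_i d_i$. As $\tau_1\to\sqrt{d_j}$, the set $\K_1\cap S$ collapses into $\{x_j=0\}$, and so
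\[
\frac{N_j}{\av{\mu_1'}}+\frac1n=\frac{\av{\mu_1'x_j^2}}{\av{\mu_1'}}\to0 .
\]
Thus $\av{\mu_1'}\to-nN_j$. Since $-nN_j=\av{\mu_1}-n\av{\mu_1x_j^2}<\av{\mu_1}$, some $\tau_1$ gives $\av{\mu_1'}=\av{\mu_1}$.

\textit{Step 2: $w=w'$.} The second line of \eqref{comparison} vanishes by \eqref{match}. The first is nonnegative by Lemma \ref{construction} and the position of the cones. So $E_2(V)\geq0$. Choose
\[
f=\beta_1(x_n)_+^2+\beta_2(x_n)_-^2+|x_n|\,\ell(x'),\qquad \ell\text{ linear},
\]
so that $\av{V-f}=0$ and $\av{(V-f)x}=0$. This is possible, as one sees from the basis $x_n^2$, $|x_n|x_1,\dots,|x_n|x_n$ of these functions. In each halfspace $f$ is a quadratic form, so \eqref{match} gives $E_2(V,f)=\av{f\Delta V}=0$. Since $f=0$ on $\{x_n=0\}$, we have $E_2(f)=(\beta_1^2+\beta_2^2)/n$. By \eqref{P2},
\[
0\geq E_2(V-f)=E_2(V)+E_2(f)\geq0 .
\]
Hence $\beta_1=\beta_2=0$, and $V-f$ is a harmonic polynomial. As $V\in C^1$, also $\ell=0$. So $\mu_k=\mu_k'$ and $a=a'$. The polynomial $w-w'$ vanishes on $\K_1$, and therefore $w=w'$ and $Q=Q'$.
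\end{proof}

\begin{theorem}[Classification in $\R^n$]\label{thmRn}
Let $n\geq3$, and let $w$ be a homogeneous solution. Assume one of the following:
\begin{enumerate}[(i)]
\item $A$ has at most two distinct eigenvalues;
\item $w$ is symmetric with respect to $n-2$ mutually orthogonal hyperplanes through the origin;
\item one of the sets $\C_1$, $\C_2$ is convex.
\end{enumerate}
Then $w$ is a polynomial, a halfspace solution or a confocal solution.
\end{theorem}

\begin{proof}
Let $w$ be nontrivial. By Proposition \ref{separated} it suffices to show that $z$ is parallel to $e_n$. Write $\chi=\chi_{\C_2}$. By Lemma \ref{reflection}(i),
\begin{equation}\label{polar}
\chi\geq\chi\circ\sigma_i\quad\text{in }\{x_i>0\},\qquad i=1,\dots,n .
\end{equation}

(i) There are $n-2$ orthonormal eigenvectors of $A$ orthogonal to $z$. So (ii) holds, by Lemma \ref{reflection}(i).

(ii) A symmetry of $w$ preserves $\Delta w$, hence also $\mu_2$, $N$ and $Q$. We may thus include the normals of the hyperplanes in our basis. Suppose that $z_i>0$ for some $i<n$. Then $z_j=0$ for $j\neq i,n$. We write points as $(x_i,x_n,y)$. Call $\C_k$ \emph{wide} if it contains two points $(s,-t,y)$ and $(-s,t,y)$ with $s,t>0$. By Lemma \ref{reflection}(ii) we can then take $y=0$.

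The two cones are not both wide. Indeed, let $\pm(s,-t,0)\in\C_2$ and $\pm(s',-t',0)\in\C_1$. By Lemma \ref{reflection}(ii), $\C_2$ contains the segment from $(s,-t,0)$ to $(s,0,0)$, and so $t'/s'>t/s$. It also contains the segment from $(-s,t,0)$ to $(0,t,0)$, and so $t'/s'<t/s$. Exchanging the obstacles if necessary, we assume that $\C_2$ is not wide.

In the quadrant $G=\{x_i>0,\ x_n>0\}$ the closed sets $\sigma_i\C_2$ and $\sigma_n\C_2$ are now disjoint. By \eqref{polar}, $\chi\circ\sigma_i\circ\sigma_n=0$ and $\chi\geq\chi\circ\sigma_i+\chi\circ\sigma_n$ in $G$. But $\av{\chi x_ix_n}=0$, since $N$ is diagonal. Therefore
\[
\chi=\chi\circ\sigma_i+\chi\circ\sigma_n\quad\text{a.e.\ in }G .
\]
Near each point of $G$ one of the two terms on the right vanishes. By Lemma \ref{reflection}(iii), the interior of $\C_2$ has no boundary point in $G$. It meets $G$ by \eqref{polar}, so it contains $G$. The connected set $G$ is then covered by just one of $\sigma_i\C_2$, $\sigma_n\C_2$. This makes $\C_2$ a halfspace up to a null set, and $N=0$, a contradiction.

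(iii) We may assume that $\C_2$ is convex. We use a Perron--Frobenius argument. The dual cone $K^*=\{\xi:\xi\cdot x\geq0\text{ on }\C_2\}$ is nonzero and contains no line. If $\xi\in K^*$ and $e\in\C_2$, then $\partial_e\chi\geq0$, and \eqref{gauss} gives $N\xi\cdot e\geq0$. Thus $NK^*\subset K^*$.

Let $0\neq\xi\in K^*$. If $\xi_n=0$, then $\prod_{i<n}(N+|N_i|I)\,\xi=0$. Expanding the product shows that $-\xi\in K^*$, which is impossible. So $\xi_n\neq0$, and $\xi_ne_n=\lim_m(N/N_n)^m\xi$ belongs to $K^*$. Hence $\C_2$ lies on one side of $\{x_n=0\}$. Now \eqref{polar} and $\av{\chi x_ix_n}=0$ give $\chi=\chi\circ\sigma_i$ a.e.\ for each $i<n$. Lemma \ref{reflection}(iii) gives $z_i=0$.
\end{proof}

\section{Characterisation of blow-ups in $\R^3$}

\subsection{Regular double-cone solutions}

\begin{theorem}[Classification of double-cone solutions]\label{thmdouble}
Let $n=3$ and $w\in\HH$. Assume that each of the sets $\C_1\cap S$ and $\C_2\cap S$ is a closed topological disc bounded by a $C^1$ curve. Then $w$ is confocal.
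\end{theorem}

\begin{proof}
The solution is nontrivial. By (F2), $\Omega\cap S$ is a smooth annulus and $w$ is smooth up to its boundary. In $\Omega$ the tensor $T=D^3w$ is trace-free, and $T(x,\cdot,\cdot)=0$ by homogeneity. Its restriction to $S$ is therefore a trace-free symmetric tensor, whose covariant derivative is the restriction of the symmetric tensor $D^4w$. In a conformal coordinate $\zeta$ this means that $T=\operatorname{Re}(\phi\,d\zeta^3)$ with $\phi$ holomorphic.

Let $\mathbf t$, $\nu$ and $k_g$ be the unit tangent, the normal in $S$ and the geodesic curvature of a boundary curve. The boundary values of $D^2w$ from $\Omega$ are $a\,\nu\otimes\nu$ on $\partial\C_1$ and $A-b\,\nu\otimes\nu$ on $\partial\C_2$. Differentiate along the curve, using $\nu'=\pm k_g\mathbf t$. We obtain
\[
T(\mathbf t,\mathbf t,\mathbf t)=0,\qquad |T(\mathbf t,\mathbf t,\nu)|=a|k_g|\ \text{ on }\partial\C_1,\qquad |T(\mathbf t,\mathbf t,\nu)|=b|k_g|\ \text{ on }\partial\C_2 .
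\]
Map the annulus conformally onto a cylinder $\{0<\operatorname{Im}\zeta<L\}/2\pi\mathbb Z$. The first identity says that $\operatorname{Re}\phi=0$ on the boundary, so $\phi$ is an imaginary constant. If $\phi=0$, both curves are great circles, and they intersect. Hence $\phi\neq0$, and $k_g$ never vanishes.

A simple closed spherical curve with nonvanishing geodesic curvature bounds a strictly convex region in an open hemisphere. Let $K$ be the cone over this region for the curve $\partial\C_2\cap S$. Suppose that $K$ is the closure of the complement of $\C_2$. Its trace-free moment matrix is then $-N/b$, and as in the proof of Theorem \ref{thmRn}(iii) its dual cone satisfies $-NK^*\subset K^*$. The cone $K^*$ has interior, so it contains some $\xi$ with $\xi_3\neq0$. The sequence $(-N/N_3)^m\xi$ accumulates at both $\pm\xi_3e_3$. This is impossible, as $K^*$ contains no line. So $\C_2=K$, and Theorem \ref{thmRn}(iii) applies.
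\end{proof}

\subsection{Stable solutions}

The next two lemmas hold in every dimension $n\geq3$.

\begin{lemma}\label{top}
Let $w$ be nontrivial, with $A_n\geq A_i$ for all $i$. Then $w$ is confocal.
\end{lemma}

\begin{proof}
Let $\xi=z/|z|=(\xi',\xi_n)$. The vector $(\xi',-|\xi'|^2/\xi_n)$ lies in $z^\perp$, so by Lemma \ref{moments}
\[
A_nN_n\frac{|\xi'|^4}{\xi_n^2}\leq\sum_{i<n}A_i|N_i|\xi_i^2\leq A_nN_n|\xi'|^2 .
\]
Thus $|\xi'|\leq\xi_n$. For $i,j<n$ we have
\[
(A_i-A_j)(N_i-N_j)\geq-N_n\big((A_n-A_i)+(A_n-A_j)\big),\qquad (A_n-A_i)(N_n-N_i)\geq N_n(A_n-A_i).
\]
Consequently
\begin{align*}
J&:=A\xi\cdot N\xi-(A\xi\cdot\xi)(N\xi\cdot\xi)=\sum_{i<j}\xi_i^2\xi_j^2(A_i-A_j)(N_i-N_j)\\
&\;\geq N_n(\xi_n^2-|\xi'|^2)\sum_{i<n}\xi_i^2(A_n-A_i)\geq0 .
\end{align*}
Let $R=2\xi\otimes\xi-I$, and apply \eqref{comparison} with $w'=w\circ R$ and $Q'=Q\circ R$. It gives
\[
E_2(w-w')\geq\tfrac12\operatorname{tr}\big((A-RAR)(N-RNR)\big)=4J\geq0 .
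\]
Since $Rz=z$, \eqref{P2} applies, and $w-w'$ is harmonic. Hence $\mu_2=\mu_2\circ R$, so $N$ commutes with $R$ and $z$ is an eigenvector of $N$. As $z_n\neq0$ and $N_n$ is simple, $z$ is parallel to $e_n$. We conclude by Proposition \ref{separated}.
\end{proof}

\begin{lemma}\label{inequality}
Let $w$ be nontrivial and stable, and let the eigenvalues of $A$ be distinct. Then
\begin{equation}\label{stab}
\sum_{j\neq i}A_j\,\frac{N_i-N_j}{A_i-A_j}\geq0\qquad\text{for every }i .
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa_{ij}=(N_i-N_j)/(A_i-A_j)$ and $L=x_i\partial_j-x_j\partial_i$. The function $h=Lw/(A_j-A_i)$ is harmonic in $\Omega$, and equals $0$ on $\C_1$ and $x_ix_j$ on $\C_2$. Let $g$ be a smooth function on $S$ with these values near the two sets. Then
\[
E_2(h)=E_2(h,g)=-\frac{\av{\Delta w\,Lg}}{A_j-A_i}=-\frac{\av{\mu_2(x_i^2-x_j^2)}}{A_j-A_i}=\kappa_{ij} .
\]
The function $\varphi=x_j\partial_iw-A_ih$ vanishes outside $\Omega$. By stability,
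\begin{equation}\label{upper}
E_2(x_j\partial_iw)=A_i^2E_2(h)+E_2(\varphi)\leq A_i^2\kappa_{ij},\qquad j\neq i .
\end{equation}

For a lower bound, let $f$ be any Lipschitz function on $S$. Using $\Delta_Sx_j^2=2-2nx_j^2$, we get the Hardy-type identity
\[
E_2(x_jf)=2\av{f^2}-\av{|x_j\nabla_Sf-f\nabla_Sx_j|^2} .
\]
Since $\sum_j|x_j\nabla_Sf-f\nabla_Sx_j|^2=|\nabla_Sf|^2+(n-1)f^2$, the sum of $E_2(x_jf)$ over all $j$ is $E_1(f)+2\av{f^2}$. The term $j=i$ is at most $2\av{f^2}$. Hence $\sum_{j\neq i}E_2(x_jf)\geq E_1(f)$. Taking $f=\partial_iw$ and using \eqref{E1N} and \eqref{upper}, we find
\[
A_i^2\sum_{j\neq i}\kappa_{ij}\geq nA_iN_i=A_i\sum_{j\neq i}(N_i-N_j)=A_i\sum_{j\neq i}\kappa_{ij}(A_i-A_j).
\]
This is \eqref{stab}.
\end{proof}

\begin{theorem}[Classification of stable solutions]\label{thmstable}
Let $n=3$. Every stable homogeneous solution other than $0$ and $Q$ is confocal.
\end{theorem}

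\begin{proof}
Such a solution is nontrivial. By Theorem \ref{thmRn}(i) we may assume that the eigenvalues of $A$ are distinct, with $A_2<A_1$. If $A_3$ is the smallest, then both terms of \eqref{stab} with $i=3$ are negative. If $A_2<A_3<A_1$, then \eqref{stab} with $i=1$ reads
\[
\frac{A_2}{A_1-A_2}(N_1-N_2)\geq\frac{A_3}{A_1-A_3}(N_3-N_1).
\]
This is false, because $0<\frac{A_2}{A_1-A_2}<\frac{A_3}{A_1-A_3}$ and $|N_1-N_2|<N_3-N_1$. So $A_3$ is the largest eigenvalue, and Lemma \ref{top} applies.
\end{proof}

\section{Uniqueness of blow-ups for generic boundary values}

In this section we assume that
\begin{equation}\label{cases}
n=3,\qquad\text{or}\qquad n\geq3\text{ and $A$ has at most two distinct eigenvalues.}
\end{equation}
By Theorems \ref{thmRn} and \ref{thmstable}, every stable solution is $0$, $Q$ or confocal. Distances in $\HH$ are measured in $C(S)$. Recall that $\Omega(w)$ is connected, unless $w$ is a polynomial and $\Omega(w)$ has two opposite components.

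\begin{lemma}\label{ordered}
Let $w\in\HH$ be unstable. There is $\delta>0$ such that any two solutions $w'\leq w''$ in $\HH$ within distance $\delta$ of $w$ are equal.
\end{lemma}

\begin{proof}
Choose a smooth domain $U\Subset\Omega(w)\cap S$ with first eigenvalue less than $2n$. For small $\delta$, the function $v=w''-w'\geq0$ solves $\Delta_Sv+2nv=0$ near $\overline U$. Testing with the first eigenfunction gives $v=0$ in $U$. If $w'$ is a polynomial, the same argument applies to $-U$. By the strong maximum principle, the zero set of $v$ in $\Omega(w')$ is open. So $v=0$ in $\Omega(w')$. Clearly $v=0$ also where $w'=Q$. In the open set $\{v>0\}$ we therefore have $v=w''<Q$ and $\Delta v=a$. At a positive maximum of $v$ on $S$ this would give $a\leq2nv\leq4n\delta$, which is false for small $\delta$.
\end{proof}

\begin{proposition}\label{finite}
There are only finitely many stable solutions, and each of them is isolated in $\HH$.
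\end{proposition}

\begin{proof}
Stability passes to limits, so the stable solutions form a compact set. It is enough to show that they are isolated. For $0$ and $Q$ this follows from the last step of the previous proof. Let $w$ be a stable confocal solution.

\textit{Step 1: solutions near $w$ are confocal.} Let $w_k\to w$ in $\HH$. By (F1) their coincidence sets converge on $S$ to those of $w$, in measure and in the Hausdorff sense. So their matrices $N$ converge, and so do the eigenspaces of the positive eigenvalues. For $w$ this eigenspace is the axis, by \eqref{gauss}. The sets $\K_i\cap S$ lie strictly on opposite sides of $\{x_n=0\}$, so Proposition \ref{separated} shows that $w_k$ is confocal for large $k$.

The axis of $w_k$ is an eigendirection of $A$, and by Lemma \ref{axis} it equals that of $w$. In \eqref{confocal}, $F_i(\tau_2)=F_j(\tau_2)$ if and only if $d_i=d_j$, for $i,j<n$. Hence $w_k$ has the form \eqref{confocal} in the same coordinates as $w$. The formula is unchanged under $(d_i,\tau_j,c)\mapsto(\lambda^2d_i,\lambda\tau_j,\lambda^nc)$, so we normalise $\tau_2=1$. The remaining parameters are determined continuously by the cones and by $a$. A neighbourhood of $w$ in $\HH$ is thus identified with a real analytic set of parameters, defined by prescribing $a$ and the numbers $F_i(\tau_2)$.

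\textit{Step 2: any two solutions near $w$ are ordered.} Otherwise there are $w_k,w_k'\to w$ such that $v_k=w_k-w_k'$ changes sign. By \eqref{sign}, $E_2(v_k^\pm)\geq0$. After normalisation in $L^2(S)$, the functions $v_k^\pm$ are therefore bounded in $H^1(S)$. Subsequential limits $\varphi_\pm$ are orthonormal in $L^2$ and satisfy $E_2(\varphi_\pm)\geq0$. By (F1) they vanish in the interior of $\K_1\cup\K_2$, so they belong to $H^1_0(\Omega\cap S)$. By stability both are first eigenfunctions of this connected set, which is impossible.

\textit{Step 3.} Suppose that the compact set of nonisolated stable solutions is not empty. Let $w$ maximise $\av w$ on it. By Step 1 and the curve selection lemma \cite{Lo}, there is a nonconstant analytic curve of parameters $s\mapsto\omega(s)$, $|s|<\varepsilon$, such that $\omega(0)$ gives $w$ and $\omega(s)$ gives a solution $w_s\in\HH$ for $s\geq0$. By analyticity it gives a solution for $s<0$ as well.

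We can take $\omega$ injective near $0$. Indeed, after reparametrisation one coordinate of $\omega(s)-\omega(0)$ is $\pm s^m$. Injectivity near $0$ can then fail only if $\omega$ is even. In that case we use $s^2$ as the parameter and repeat.

By Step 2, $s\mapsto\av{w_s}$ is injective near $0$, hence strictly monotone. By Step 2 and Lemma \ref{ordered}, all these $w_s$ are stable, and they are not isolated. This contradicts the choice of $w$.
\end{proof}

\begin{theorem}[Generic regularity]\label{thmgeneric}
Assume \eqref{obstacles} and \eqref{cases}. Let $I$ be an open interval, and let $u^t\in C(\overline{B_1})$, $t\in I$, be solutions to the double obstacle problem with $u^s>u^t$ on $\partial B_1$ whenever $s>t$. Then for all but finitely many $t$ one of the following holds.
\begin{enumerate}[(i)]
\item In a neighbourhood of the origin, $u^t\equiv\psi^1$ or $u^t\equiv\psi^2$.
\item As $r\to0$, $u^t_r\to p^1+w$, where $w$ is a stable confocal solution. In a punctured neighbourhood of the origin, $\varGamma_1$ and $\varGamma_2$ are $C^1$ hypersurfaces, and $r^{-1}\varGamma_i$ converges to the elliptic cone $\partial\K_i$ in $C^1_{loc}(\R^n\setminus\{0\})$.
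\end{enumerate}
The number of exceptional $t$ is bounded in terms of $p^1$ and $p^2$ alone. In case (ii) the largest eigenvalue of $A$ is simple, and its eigenspace is the axis of the cones.
\end{theorem}

\begin{proof}
Let $\mathcal B(t)\subset\HH$ be the set given by Lemma \ref{weiss} for $u^t$. Call $t$ \emph{good} if $\mathcal B(t)$ contains a stable solution $w^t$. Since $\mathcal B(t)$ is connected, Proposition \ref{finite} then gives $\mathcal B(t)=\{w^t\}$. If $w^t$ is $0$ or $Q$, then (F1), applied to $u^t_r$ near $S$, gives (i). Otherwise (F1), (F2) and Lemma \ref{axis} give (ii) and the last assertion. We have to count the parameters that are not good.

Fix such a $t$, and let $s>t$. By the comparison principle, $v=u^s-u^t\geq0$.

\textit{Step 1: $v>0$ wherever $\psi^1<u^t<\psi^2$.} Otherwise the strong maximum principle gives $v=0$ in a component $U$ of this set. Then $\overline U$ does not meet $\partial B_1$. Apply Lemma \ref{lift} to $\theta=(u^t-\psi^1)/(\psi^2-\psi^1)$ in $B_1\setminus\{0\}$. The function $\theta_U$ is constant near $\partial B_1$. If this constant is $0$, let $f=(\psi^2-\psi^1)\theta_U$, and otherwise let $f=(\psi^2-\psi^1)(1-\theta_U)$. As in Lemma \ref{structure}, $f$ is locally $C^{1,1}$ in the punctured ball. It is subharmonic there, since $\Delta\psi^1<0<\Delta\psi^2$. It tends to zero at the origin and at $\partial B_1$, and it is positive in $U$. This contradicts the maximum principle.

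\textit{Step 2: $\max_Sv_r$ does not tend to zero as $r\to0$.} Suppose that it does. The compact set $\mathcal B(t)$ contains neither $0$ nor $Q$. So there is $\eta>0$ such that, for each $w\in\mathcal B(t)$, every component of $\Omega(w)\cap S$ contains a point where $\min(w,Q-w)>\eta$. For small $r$ put
\[
g(r)=\max\big\{v_r(x):\ x\in S,\ \ \psi^1_r(x)+\eta\leq u^t_r(x)\leq\psi^2_r(x)-\eta\big\}.
\]
Then $g>0$ by Step 1, and $g(r)\to0$. Choose $r_k\to0$ such that $g(r)\leq2g(r_k)$ for all $r\leq r_k$. Along a subsequence, $u^t_{r_k}$ and $u^s_{r_k}$ converge to the same limit $p^1+w$, and the points where $g(r_k)$ is attained converge to a point of $\Omega(w)$. Let $U$ be the component of $\Omega(w)$ containing this point.

On compact subsets of $U$ the functions $v_{r_k}/g(r_k)$ are eventually harmonic. By Harnack's inequality a subsequence converges to a positive harmonic function $V$ in $U$. Take $y\in U\cap S$ with $\min(w,Q-w)(y)>\eta$. The choice of $r_k$ gives
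\[
V(\rho y)\leq2\rho^2\qquad\text{for }0<\rho<1 .
\]
On the other hand $w$ is unstable, and the components of $\Omega(w)$ are congruent. So there is a smooth domain $U'\Subset U\cap S$ containing $y$, with first eigenvalue $\beta(\beta+n-2)$ for some $0<\beta<2$. Let $\varphi>0$ be its eigenfunction. The maximum principle in the cone over $U'$ gives $V(x)\geq c|x|^\beta\varphi(x/|x|)$ for $|x|<1$, with $c>0$. The two bounds contradict each other as $\rho\to0$.

\textit{Step 3: there are at most countably many exceptions.} By Lemma \ref{ordered} and compactness there is $\delta>0$, depending only on $t$, with the following property: if $w\in\mathcal B(t)$, $w'\in\HH$ and $w'\geq w$, then either $w'=w$ or $\av{w'-w}\geq\delta$. So the limit points of the continuous function $r\mapsto\av{v_r}$ lie in $\{0\}\cup[\delta,\infty)$. Since the $v_r$ are equicontinuous on $S$, Step 2 excludes $\av{v_r}\to0$. Hence $\liminf_{r\to0}\av{v_r}\geq\delta$. The nondecreasing function $m(t)=\limsup_{r\to0}\av{u_r^t}$ thus satisfies $m(s)\geq m(t)+\delta$ for all $s>t$. It jumps at $t$, and it has at most countably many jumps.

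\textit{Step 4: there are finitely many exceptions.} Let $M$ be the number of stable solutions. If $t_1<t_2$ are good and $w^{t_1}=w^{t_2}$, then by comparison every $t\in[t_1,t_2]$ is good, with the same blow-up. So the good parameters form a union of at most $M$ intervals. By Step 3 this union is dense in $I$. Its complement has at most $M-1$ points.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{thmgeneric}, suppose that the largest eigenvalue of $A$ is multiple, as for the obstacles $\pm|x|^2$. Then the origin is a free boundary point of $u^t$ for at most one $t$.
\end{corollary}

\begin{proof}
By Lemma \ref{axis} the only stable solutions are $0$ and $Q$, so $M=2$.
\end{proof}

Our last example shows that alternative (ii) cannot be dropped.

\begin{example}\label{persistent}
Let $n=3$ and $\psi^i=p^i$, and suppose that $A$ is diagonal with $A_3>\max(a,b)$. For instance, take $A=\operatorname{diag}(1,2,7)$, $a=4$ and $b=6$. Then $w_0=\frac a2(x_3)_+^2$ and $w_1=Q-\frac b2(x_3)_-^2$ are halfspace solutions, and $w_0<w_1$ on $S$. For $0<t<1$ let $u^t$ be the solution with boundary values $p^1+(1-t)w_0+tw_1$. By comparison, $w_0\leq u^t-p^1\leq w_1$, so alternative (i) never holds. For all but finitely many $t$, the free boundary of $u^t$ is therefore asymptotic at the origin to two confocal elliptic cones around the $x_3$-axis.
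\end{example}

\addcontentsline{toc}{section}{\numberline{}References}
\end{document}
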